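# Exact variance asymptotics and Berry–Esseen bounds for random disc-polygons and ball hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with explicit constants, the asymptotic variances and covariance of the vertex number and the area of a uniform random disc-polygon in a $C^2_+$ convex disc. The result includes the smallest admissible radius. We extend the asymptotics to all dimensions and to hulls generated by translates of a smooth convex body. Under a strict curvature inequality we also prove Berry–Esseen bounds without logarithmic factors; for the vertex number the rate is optimal.

## 1. Introduction

Let $K\subset\mathbb R^2$ be a convex disc of class $C^2_+$, with curvature $\kappa$ and area $A(K)$. Let $r\ge r_M:=1/\min\kappa$. The random disc-polygon $K_n^r$ is the intersection of all discs of radius $r$ that contain $n$ independent uniform points of $K$. Its number of vertices is $f_0(K_n^r)$.

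### Previous results

For $r>r_M$, Fodor, Kevei and Vígh [9] proved that $\mathbb Ef_0(K_n^r)\sim\mu n^{1/3}$, where
$$\mu=\Big(\frac{2}{3A(K)}\Big)^{1/3}\Gamma\Big(\frac53\Big)\int_{\partial K}\Big(\kappa(x)-\frac1r\Big)^{1/3}dx .$$
The main theorem of Fodor and Vígh [12] states that, again for $r>r_M$,
$$\operatorname{Var}f_0(K_n^r)=O(n^{1/3}),\qquad \operatorname{Var}A(K_n^r)=O(n^{-5/3}).$$
Fodor, Grünfelder and Vígh [8] proved lower bounds of the same orders. Fodor and Papvári [10] proved a central limit theorem for the area, with Wasserstein rate $n^{-1/6}(\log n)^{11/3}$.

Expectations have also been studied for planar hulls generated by other bodies [11] and for facet numbers of ball-polytopes [7]. If $K$ is itself a disc of radius $r$, the vertex number converges in distribution, with all moments, by Marynych and Molchanov [16]. For ordinary convex hulls in $C^3_+$ bodies, variance asymptotics are due to Calka and Yukich [4]. To my knowledge, the normalized variances in the disc-polygon model with $r>r_M$ were not known to converge.

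### New results

Put $\chi=16\pi^2\,\Gamma(2/3)^{-3}\approx63.599$.

**Theorem 1.** *Let $K$ be a $C^2_+$ convex disc and let $r\ge r_M$. Suppose that $K$ is not a circular disc of radius $r$. Then $\mathbb Ef_0(K_n^r)\sim\mu n^{1/3}$, and*
$$\operatorname{Var}f_0(K_n^r)\sim\frac{\chi-57}{27}\,\mu\,n^{1/3},\qquad
\operatorname{Var}A(K_n^r)\sim\frac{\chi-48}{27}\,\mu\,A(K)^2\,n^{-5/3},$$
$$\operatorname{Cov}\big(f_0(K_n^r),A(K_n^r)\big)\sim\frac{66-\chi}{27}\,\mu\,A(K)\,n^{-2/3}.$$

This follows from a general theorem. Let $K,L\subset\mathbb R^d$, $d\ge2$, be convex bodies of class $C^2_+$, and let $S$ be the unit sphere. For $v\in S$, let $Q_K(v)$ be the Hessian of the support function $h_K$ at $v$, restricted to $v^\perp$. Its eigenvalues are the principal radii of curvature. We assume one of the following.

* **(S)** $Q_L(v)-Q_K(v)$ is positive definite for every $v\in S$.
* **(C)** $d=2$, $Q_L\ge Q_K$ on $S$, and $Q_L\not\equiv Q_K$.

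For finite $X\subset K$, let $H(X)$ be the intersection of all translates of $L$ containing $X$. We also include the ordinary convex hull under (S), writing $L=\infty$ and $Q_L^{-1}=0$. Define the vertex number and the relative missed volume by
$$N(X)=\#\{x\in X:x\notin H(X\setminus x)\},\qquad W(X)=\frac{\operatorname{vol}(K\setminus H(X))}{\operatorname{vol}K}.$$
For disc-polygons, $N=f_0$.

Let $\mathcal X_n=\{X_1,\dots,X_n\}$ consist of independent uniform points of $K$, and write $N_n=N(\mathcal X_n)$ and $W_n=W(\mathcal X_n)$. Put
$$\alpha=\frac{d-1}{d+1},\qquad \omega(v)=\det\big(Q_K(v)^{-1}-Q_L(v)^{-1}\big)^{\frac1{d+1}},\qquad
\Omega=(\operatorname{vol}K)^{-\alpha}\int_S\omega\det Q_K\,dv>0 .$$
If $L$ is a ball of radius $r$, the integral equals $\int_{\partial K}\prod_i(\kappa_i-1/r)^{1/(d+1)}$, the relative affine surface area of [20].

**Theorem 2.** *There are constants $a_d,b_d>0$, depending only on $d$ and satisfying $b_d+(1-2\alpha)a_d>0$, such that under (S) or (C)*
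$$\mathbb EN_n\sim n\,\mathbb EW_n\sim a_d\,\Omega\,n^\alpha$$
*and the covariance matrix of $n^{-\alpha/2}(N_n,\,nW_n)$ converges to*
$$\Omega\begin{pmatrix}b_d&b_d-\alpha a_d\\ b_d-\alpha a_d&b_d+(1-2\alpha)a_d\end{pmatrix}.$$

**Theorem 3.** *Assume (S), and let $\Phi$ be the standard normal distribution function. For both $G_n=N_n$ and $G_n=W_n$,*
$$\sup_{t\in\mathbb R}\Big|\mathbb P\Big(\frac{G_n-\mathbb EG_n}{\sqrt{\operatorname{Var}G_n}}\le t\Big)-\Phi(t)\Big|=O(n^{-\alpha/2}).$$
*For $N_n$ this order is optimal. Moreover, the vector $n^{-\alpha/2}(N_n,nW_n)$, once centred, converges in law to the centred Gaussian vector with the covariance matrix of Theorem 2.*

In the plane the rate is $n^{-1/6}$. We do not claim a central limit theorem at $r=r_M$, or a closed form for $b_d$ when $d\ge3$.

The parabolic rescaling below comes from Schreiber and Yukich [19] and Calka, Schreiber and Yukich [3]. The use of martingale differences with stabilizing add-one costs goes back to Kesten and Lee [14] and Penrose and Yukich [17]. We quote a normal approximation inequality in Section 7, and the constants for ordinary convex hulls in a disc in Section 8.

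## 2. A height function

Scale $K$ and $L$ so that $\operatorname{vol}K=1$. Put $\varepsilon=n^{-1/(d+1)}$, so that $n\varepsilon^2=n^\alpha$. Throughout, $n$ is large. Fix $\theta\in\mathbb R^2$ and set
$$F=\theta_1N+\theta_2\,nW,\qquad D_xF(X)=F(X\cup x)-F(X).$$
Configurations are finite multisets. A *sample* is a set of independent uniform points whose deterministic size lies between $n/2$ and $n$. Positive constants $c,C$ may depend on $K$, $L$, $\theta$ and the order of a moment.

Let $z(v)=\nabla h_K(v)$ be the boundary point with outer normal $v$. Write each $x\in K$ as
$$x=z(v(x))-s(x)v(x),$$
where $s(x)=\operatorname{dist}(x,\partial K)$ and $v(x)$ is the normal at a measurably chosen nearest boundary point. For some $s_0>0$, the pair $(v,s)$ gives $C^1$ coordinates on the collar $\{s<s_0\}$, with Jacobian $\det(Q_K(v)-sI)\asymp1$.

For $u,v\in S$ define
$$\rho(x,u)=\frac{\sqrt{s(x)+|v(x)-u|^2}}{\varepsilon},\qquad\delta(u,v)=\frac{|u-v|}{\varepsilon},\qquad B(u,R)=\{x\in K:\rho(x,u)\le R\}.$$
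Both $\rho$ and $\delta$ are Euclidean distances among the points $(v(x),\sqrt{s(x)})/\varepsilon$ and $(u,0)/\varepsilon$, so the triangle inequality applies. The collar coordinates give
$$cR^{d+1}\le n\operatorname{vol}B(u,R)\le CR^{d+1}.\tag{1}$$
The upper bound holds for all $R$, and the lower bound holds as long as $\varepsilon R$ is at most a given constant.

For finite $L$, the function $h_L-h_K$ is positively homogeneous and has positive semidefinite Hessian off the origin. It is therefore the support function of a compact convex set $M$, with $L=K+M$ and $Q_M=Q_L-Q_K$. Let $m(u)=\nabla h_M(u)$. For $x\in K$ and $u,w\in S$ define the nonnegative functions
$$\gamma(x,w)=h_K(w)-\langle x,w\rangle,\qquad\beta(u,w)=h_M(w)-\langle m(u),w\rangle .$$
The *height* of $x$ in direction $u$ is
$$\tau(x,u)=\max\{t\ge0:x+m(u)+tu\in L\}=\inf_{w\in S,\ \langle u,w\rangle>0}\frac{\gamma(x,w)+\beta(u,w)}{\langle u,w\rangle}.\tag{2}$$
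For $L=\infty$ put $\tau=\gamma$. Let $T_X(u)=\min_{y\in X}\tau(y,u)$, with $T_\emptyset=\infty$.

**Lemma 4.** *Let $X\subset K$ have at least two points.*

(a) *$H(X)=\{x\in K:\tau(x,u)\ge T_X(u)\text{ for all }u\in S\}$. A point $y\in X$ is a vertex if and only if it is the unique minimizer of $\tau(\cdot,u)$ on $X$ for some $u$.*

(b) *$D_xF(X)=0$ for almost every $x\in H(X)$.*

*Proof.* (a) The translates $L-p$ with $p\in M$ contain $K$. Their intersection is $K$, because $h_{L-m(u)}(u)=h_K(u)$. By nearest-point projection onto $M$, the points $p\notin M$ are exactly the points $m(u)+tu$ with $u\in S$ and $t>0$. For such $p$, a point $x\in K$ lies in $L-p$ if and only if $t\le\tau(x,u)$. This proves the formula for $H(X)$, for every nonempty $X$. For $L=\infty$ the formula is the usual separation theorem. Applying it to $X\setminus y$ gives the vertex criterion.

(b) Adding $x\in H(X)$ leaves the hull unchanged and creates no vertex. For each vertex $y$, fix a direction $u$ at which $y$ is the unique minimizer. Then $\tau(x,u)\ge\tau(y,u)$, and $y$ remains a vertex unless equality holds. Equality confines $x$ to a hyperplane or to the boundary of a translate of $L$, which is a null set. ∎

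**Lemma 5.** *Under (S) there is $\Lambda\ge1$, independent of $n$, such that*
$$\Lambda^{-1}\rho(x,u)\le\varepsilon^{-1}\sqrt{\tau(x,u)}\le\Lambda\rho(x,u)\qquad(x\in K,\ u\in S).\tag{3}$$
*Under (C) the upper bound still holds. If also $\omega(v)>0$, the lower bound holds, with $\Lambda$ depending on $v$, whenever $u$ or $v(x)$ lies in a suitable fixed neighbourhood of $v$.*

*Proof.* Let $(u_\varphi)_{0\le\varphi\le\Delta}$ be a shortest unit-speed arc in $S$ from $u$ to $w$. The function $f(\varphi)=\beta(u,u_\varphi)$ satisfies $f(0)=f'(0)=0$ and $f''+f=\langle Q_M(u_\varphi)u'_\varphi,u'_\varphi\rangle$. Hence
$$\beta(u,w)=\int_0^\Delta\sin(\Delta-\varphi)\,\langle Q_M(u_\varphi)u'_\varphi,u'_\varphi\rangle\,d\varphi.\tag{4}$$
Under (S) this gives $\beta(u,w)\asymp|u-w|^2$. The same argument for $K$ gives $\gamma(z(v),w)\asymp|v-w|^2$.

We have $\gamma(x,w)=\gamma(z(v(x)),w)+s(x)\langle v(x),w\rangle$ and $\gamma(x,w)\ge s(x)$. Therefore
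$$\gamma(x,w)\asymp s(x)+|v(x)-w|^2.\tag{5}$$
Taking $w=u$ in (2) proves the upper bound in (3). Under (S), the lower bound follows from $\tau(x,u)\ge\min_w(\gamma(x,w)+\beta(u,w))$.

Under (C), take a closed arc $O$ centred at $v$ inside the open set $\{Q_M>0\}$. By (4), $\beta(u,w)\ge c|u-w|^2$ whenever $u$ or $w$ lies in $O$. This settles the case $u\in O$. If $v(x)$ lies in the middle half of $O$, use the same bound for $w\in O$, and use $\gamma(x,w)\ge c$ for $w\notin O$. ∎

Now fix $v$ with $\omega=\omega(v)>0$, and identify $v^\perp$ with $\mathbb R^{d-1}$. With all matrices evaluated at $v$, let
$$Q=Q_K(Q_K^{-1}-Q_L^{-1})Q_K .$$
Thus $Q=(Q_K^{-1}+Q_M^{-1})^{-1}$ for finite $L$, and $Q=Q_K$ for $L=\infty$. For $\xi\in\mathbb R^{d-1}$ and $h\ge0$ define
$$u_n(\xi)=\frac{v+\varepsilon\sqrt\omega\,Q^{-1/2}\xi}{|v+\varepsilon\sqrt\omega\,Q^{-1/2}\xi|},\qquad\phi_n(\xi,h)=z(u_n(\xi))-\varepsilon^2\omega h\,u_n(\xi).$$

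**Lemma 6.** *Uniformly on bounded sets, $n\operatorname{Jac}\phi_n\to1$ and*
$$\sigma_n((\xi,h),\zeta):=\frac{\tau(\phi_n(\xi,h),u_n(\zeta))}{\omega\varepsilon^2}\longrightarrow\sigma((\xi,h),\zeta):=h+\tfrac12|\xi-\zeta|^2 .$$

*Proof.* The limit of $n\operatorname{Jac}\phi_n$ is $\det Q_K\cdot\omega^{(d+1)/2}(\det Q)^{-1/2}$. This equals $1$, since $\det Q=(\det Q_K)^2\omega^{d+1}$.

Let $x=\phi_n(\xi,h)$ and $u=u_n(\zeta)$. The quotient in (2) is $O(\varepsilon^2)$ at $w=u$, and by (5) it is always at least $c|w-v(x)|^2$. We may therefore restrict the infimum to $|w-v|\le C\varepsilon$, with $C$ large. On this range, Taylor's formula shows that the quotient equals
$$s(x)+\tfrac12Q_K[w-v(x)]+\tfrac12Q_M[w-u]+o(\varepsilon^2)$$
uniformly. Here $Q[y]$ denotes the quadratic form of $Q$ at the projection of $y$ onto $v^\perp$. Minimizing over $w$ gives $s(x)+\frac12Q[u-v(x)]+o(\varepsilon^2)$, which is the claim. For $L=\infty$, expand $\gamma(x,u)$ directly. ∎

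## 3. Adding a point has a local effect

Call $y\in K$ *active at $u$* for $X$ if $\tau(y,u)\le T_X(u)$. Call $X$ *$(v,R)$-good* if
$$\varepsilon^{-1}\sqrt{T_X(u)}\le\frac{R+\delta(u,v)}{4\Lambda}\qquad\text{for all }u\in S .$$
Goodness is preserved by adding points and by increasing $R$.

**Lemma 7.** *Fix any $\Lambda$ for which the upper bound in (3) holds. For $R\ge1$, a sample fails to be $(v,R)$-good with probability at most $Ce^{-cR^2}$.*

*Proof.* Since $\tau$ is bounded, goodness is automatic when $\varepsilon R$ exceeds some constant. Assume it does not.

Let $\lambda=1/(16\Lambda^2)$ and $R_i=2^iR$. Consider $i=0$ and all $i\ge1$ with $\varepsilon R_i\le4$. For each such $i$, choose a $\lambda R_i$-net of $\{u:\delta(u,v)\le R_i\}$ for the metric $\delta$, with at most $C$ points. Suppose that the sample meets $B(u',\lambda R_i)$ for every $i$ and every point $u'$ of the $i$th net. By (1), this fails with probability at most
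$$\sum_iCe^{-cR_i^{d+1}}\le Ce^{-cR^2}.$$

Given $u$, take the least $i$ with $\delta(u,v)\le R_i$. Some sample point $y$ satisfies $\rho(y,u)\le2\lambda R_i\le4\lambda(R+\delta(u,v))$. The upper bound in (3) now gives goodness. ∎

A *window* for $(v,R)$ consists of sets $B_1,B_2\subset K$ and $U\subset S$ such that, for some $R\le R'\le R''$,
$$B(v,R)\subset B_1\subset B(v,R'),\qquad\{\delta(\cdot,v)\le2R'\}\subset U\subset\{\delta(\cdot,v)\le2R''\},\qquad B(v,3R'')\subset B_2 .$$
Say that $y$ is *locally outside* $X$ if $\tau(y,u)<T_{X\cap B_2}(u)$ for some $u\in U$. Let $N^{\rm loc}(X)$ count the points $y\in X\cap B_1$ that are locally outside $X\setminus y$. Let $W^{\rm loc}(X)$ be the volume of the set of points of $B_1$ that are locally outside $X$. Put $F^{\rm loc}=\theta_1N^{\rm loc}+\theta_2nW^{\rm loc}$.

**Lemma 8.** *Assume (S). Let $v=v(x)$, and let $X$ be $(v,R)$-good.*

(a) *If $x$ is active at $u$, then $\rho(x,u)\le R/3$. In particular, $D_xF(X)=0$ if $s(x)>\varepsilon^2R^2$.*

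(b) *$D_xF(X)=D_xF^{\rm loc}(X)$ for every window for $(v,R)$.*

*Under (C), the same holds for fixed $v$ with $\omega(v)>0$, fixed $R,R',R''$, and all large $n$.*

*Proof.* Write $\delta=\delta(u,v)$. By (3) and goodness,
$$y\text{ active at }u\quad\Longrightarrow\quad\rho(y,u)\le\frac{R+\delta}{4}.\tag{6}$$
For $y=x$ we have $\delta\le\rho(x,u)$, so (6) gives $\rho(x,u)\le R/3$. A point that is nowhere active changes neither $T_X$ nor any set of minimizers. This proves (a).

Suppose that adding $x$ brings a point $y$ into the hull, or destroys a vertex $y$. By Lemma 4(a), $x$ and $y$ are then active at a common direction $u$. Hence $\delta\le R/3$ and $\rho(y,u)\le R/3$, so $y\in B(v,R)$. Likewise, $x$ can become a vertex only if $x\in B(v,R)$. Thus all changes take place in $B_1$.

Now consider either of the good configurations $X$ and $X\cup x$. If $y\in B_1$ is active at $u$, then $\delta\le R'+(R+\delta)/4$, so $u\in U$. If $u\in U$, then every minimizer $y'$ at $u$ satisfies
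$$\rho(y',v)\le\delta+\frac{R+\delta}{4}\le3R'',$$
so $y'\in B_2$. For points of $B_1$, therefore, the local and global notions of being outside the hull, and of being a vertex, agree. This proves (b).

The lower bound in (3) was used only for pairs $(y,u)$ with $v(y)$ or $u$ within $O(\varepsilon R'')$ of $v$. This gives the statement under (C). ∎

**Corollary 9.** *Assume (S). Let $X$ be a sample, let $\mathcal A\subset K$ be deterministic with at most two points, and let $p\ge1$. For all $x,y\in K$,*
$$\mathbb E|D_xF(X\cup\mathcal A)|^p+\mathbb P(D_xF(X\cup\mathcal A)\ne0)\le Ce^{-cs(x)/\varepsilon^2},\tag{7}$$
$$\mathbb P(D_yD_xF(X\cup\mathcal A)\ne0)\le Ce^{-cs(x)/\varepsilon^2-c\rho(y,v(x))^2}.\tag{8}$$

*Proof.* Let $v=v(x)$, and let $\mathcal R$ be the least integer $R\ge1$ for which $X$ is $(v,R)$-good. By Lemma 7, $\mathbb P(\mathcal R\ge R)\le Ce^{-cR^2}$.

Apply Lemma 8 with $B_1=B(v,\mathcal R)$, $U=\{\delta(\cdot,v)\le2\mathcal R\}$ and $B_2=B(v,3\mathcal R)$. It gives
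$$|D_xF(X\cup\mathcal A)|\le C\big(\mathcal R^{d+1}+\#(X\cap B(v,\mathcal R))\big)\mathbf 1\{\varepsilon^2\mathcal R^2\ge s(x)\}.$$
For fixed $R$, the count $\#(X\cap B(v,R))$ is binomial with mean at most $CR^{d+1}$. Summing over the values of $\mathcal R$ and applying Cauchy–Schwarz proves (7).

By Lemma 8, the second difference vanishes unless both $\varepsilon^2\mathcal R^2\ge s(x)$ and $y\in B(v,3\mathcal R)$. This proves (8). ∎

## 4. The borderline planar case

Under (C), the caps cut off by translates of $L$ can be long and thin. The following lemma replaces (7).

**Lemma 10.** *Assume (C).*

(a) *If $\eta=s(x)/\varepsilon^2>0$, then $\|D_xF(\mathcal X_{n-1})\|_4\le Ce^{-c\eta}\log(2+1/\eta)$.*

(b) *If $\omega(v)=0$ and $\eta>0$ is fixed, then $\mathbb P\big(z(v)-\varepsilon^2\eta v\notin H(\mathcal X_{n-1})\big)\to0$.*

*Proof.* Let $X$ be a sample. To a translate $L-p\supset X$, associate the concave, positively homogeneous function
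$$\psi(w)=\langle p,w\rangle-h_M(w).$$
A point $y\in K$ lies in $L-p$ if and only if $\psi\le\gamma(y,\cdot)$ on $S$. Consequently,
$$X\text{ contains no point }z(w)-sw\text{ with }s<\psi(w).\tag{9}$$

If $x\notin L-p$, there is a direction $w_x\in S$ with
$$s(x)\le\gamma(x,w_x)<\psi(w_x)\le\min_{y\in X}\gamma(y,w_x).$$
So $x$ is active at $w_x$ in the model $L=\infty$. Lemmas 7 and 8(a) for that model give
$$\mathbb P\big(\text{there exist such }p,w_x\text{ with }\rho(x,w_x)\ge R\big)\le Ce^{-cR^2}.\tag{10}$$
In particular, $\mathbb P(x\notin H(X))\le Ce^{-c\eta}$.

*A two-point estimate.* Write $x\sim_Xy$ if some translate of $L$ contains $X$ but contains neither $x$ nor $y$. Let $\eta'=s(y)/\varepsilon^2$, and let $\Delta=\varepsilon\xi\in(0,\pi]$ be the angle between $v(x)$ and $v(y)$. We claim that
$$\mathbb P(x\sim_Xy)\le Ce^{-c(\eta+\eta')}\big(e^{-c\xi^2}+e^{-c(\eta+\eta')\xi}\big).\tag{11}$$

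Place $v(x)$ and $v(y)$ at angles $-\Delta/2$ and $\Delta/2$. By (10), outside an event of probability $Ce^{-c\xi^2}$, the directions $w_x,w_y$ lie within angle $\Delta/8$ of $v(x),v(y)$, respectively. They are not antipodal, since $\psi$ is positive at both and $\psi(w)+\psi(-w)\le0$.

Let $\varphi<\pi$ be the length of the shorter arc between them. This arc contains one of the two fixed arcs $[-\Delta/8,\Delta/8]$ and $\pi+[-\Delta/8,\Delta/8]$, at distance at least $\varphi/5$ from its endpoints. Every $w$ in that fixed arc can be written as $\lambda_1w_x+\lambda_2w_y$ with
$$\lambda_1,\lambda_2\ge\frac{\sin(\varphi/5)}{\sin\varphi}\ge\frac15 .$$
By concavity and homogeneity, $\psi(w)\ge(s(x)+s(y))/5$ there.

By (9), the sample then misses one of two deterministic sets, each of area at least $c\Delta(s(x)+s(y))=c\xi(\eta+\eta')/n$. Hence
$$\mathbb P(x\sim_Xy)\le Ce^{-c\xi^2}+2e^{-c\xi(\eta+\eta')}.$$
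Also $\mathbb P(x\sim_Xy)\le Ce^{-c\max(\eta,\eta')}$, because both points must lie outside $H(X)$. The geometric mean of these two bounds gives (11).

*Proof of (a).* Integrate (11) in collar coordinates; the rest of $K$ contributes at most $Ce^{-c\eta}$. We obtain
$$n\int_K\mathbb P(x\sim_Xy)^{1/4}dy\le Ce^{-c\eta}\int_0^\infty e^{-c\eta'}\Big(1+\frac1{\eta+\eta'}\Big)d\eta'\le Ce^{-c\eta}\log\Big(2+\frac1\eta\Big)=:I.$$

Take $X=\mathcal X_{n-1}$. Then $|D_xW(X)|\le\operatorname{vol}\{y:x\sim_Xy\}$, so Minkowski's inequality gives $\|nD_xW(X)\|_4\le I$. Also
$$|D_xN(X)|\le\mathbf 1\{x\notin H(X)\}+J,\qquad J=\#\{i:x\sim_{X\setminus X_i}X_i\}.$$
The relation $\sim_X$ is preserved when points are deleted from $X$. For $1\le\ell\le4$, Hölder's inequality therefore bounds the $\ell$th factorial moment of $J$ by
$$n^\ell\int_{K^\ell}\mathbb P\big(x\sim_{\mathcal X_{n-1-\ell}}y_i\text{ for all }i\le\ell\big)\,dy_1\cdots dy_\ell\le I^\ell .$$
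These estimates prove (a).

*Proof of (b).* Fix $R$, and suppose $x=z(v)-\varepsilon^2\eta v\notin H(X)$. By (10), outside an event of probability $Ce^{-cR^2}$, the direction $w_x$ lies within angle $2R\varepsilon$ of $v$.

As a function of the angle, $\psi$ satisfies $\psi''+\psi=-Q_M$. Since $Q_M$ is continuous and vanishes at $v$, for $|\varphi|\le5R\varepsilon$ we have
$$\psi(w_x+\varphi)=\psi(w_x)\cos\varphi+\psi'(w_x)\sin\varphi+o(\varepsilon^2),$$
uniformly in $p$ and $w_x$. The middle term is nonnegative on one side of $w_x$, and $\psi(w_x)>\eta\varepsilon^2$. For large $n$, it follows that $\psi\ge\eta\varepsilon^2/2$ on one of the two arcs $v\pm[2R\varepsilon,3R\varepsilon]$.

By (9), the upper limit of the probability in (b) is at most $Ce^{-cR^2}+2e^{-cR\eta}$. Let $R\to\infty$. ∎

## 5. A universal local limit

For $1\le k\le n$, let $Y,Z,Z'$ be independent sets of independent uniform points, of sizes $k-1$, $n-k$ and $n-k$. Define
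$$q_{n,k}(x)=\mathbb E\big[D_xF(Y\cup Z)\,D_xF(Y\cup Z')\big],\qquad e_n(x)=\mathbb ED_xF(\mathcal X_{n-1}).$$
If $f_k(Y,x)=\mathbb E[D_xF(Y\cup Z)\mid Y]$, then
$$q_{n,k}(x)=\mathbb Ef_k(Y,x)^2\ge e_n(x)^2.\tag{12}$$

**Proposition 11.** *There are functions $q_\theta(t,h)\ge e_\theta(h)^2$, depending only on $d$ and $\theta$, with the following property. Under (S) or (C), if $\omega(v)>0$, $h>0$, $0<t<1$ and $x_n=\phi_n(0,h)$, then*
$$q_{n,\lceil tn\rceil}(x_n)\to q_\theta(t,h),\qquad e_n(x_n)\to e_\theta(h).$$

*Proof.* In this proof, constants may also depend on $v$ and $h$.

*Truncation.* Let $E_R=\{(\xi,h'):h'\ge0,\ |\xi|^2+h'\le R^2\}$. For an integer $j$, put
$$B_1=\phi_n(E_j),\qquad U=u_n(\{|\zeta|\le j^2\}),\qquad B_2=\phi_n(E_{j^3}).$$
There is $c_1>0$ such that $B(v,c_1R)\subset\phi_n(E_R)\subset B(v,R/c_1)$ for each fixed $R$ and all large $n$. The analogous inclusions hold for $u_n$. So for each large $j$, these sets form a window for $(v,c_1j)$ once $n$ is large.

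By (7) or Lemma 10(a), $\|D_{x_n}F(\mathcal X_{n-1})\|_4\le C$. Counting the points in $B_1$ gives $\|D_{x_n}F^{\rm loc}(\mathcal X_{n-1})\|_4\le Cj^{d+1}$. Lemmas 7 and 8 and Hölder's inequality now yield
$$\limsup_{n\to\infty}\|D_{x_n}F(\mathcal X_{n-1})-D_{x_n}F^{\rm loc}(\mathcal X_{n-1})\|_2\le Cj^{d+1}e^{-cj^2}.\tag{13}$$

*Convergence for fixed $j$.* Restrict $Y,Z,Z'$ to $B_2$ and pull them back by $\phi_n$. By Lemma 6 and Scheffé's lemma, they converge in total variation to independent Poisson processes on $E_{j^3}$, with intensities $t$, $1-t$ and $1-t$.

In these coordinates, $y$ is locally outside a configuration $P$ if and only if
$$g_n(y,P):=\sup_{|\zeta|\le j^2}\ \min_{y'\in P}\big(\sigma_n(y',\zeta)-\sigma_n(y,\zeta)\big)>0 .$$
For empty $P$ this always holds. For nonempty $P$, Lemma 6 shows that $g_n$ converges uniformly to the function $g$ obtained by replacing $\sigma_n$ with $\sigma$.

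Raising the last coordinate of $y$ by $a$ lowers $g(y,P)$ by $a$. Raising all points of $P$ by $a$ increases it by $a$. By Fubini's theorem, $\{y:g(y,P)=0\}$ is therefore null for every $P$, and $g((0,h),P)\ne0$ for almost every $P$ of any given size.

Consequently, for almost every $P$, all indicators in the local vertex counts of $P$ and $P\cup(0,h)$ converge. The local volumes multiplied by $n$ converge as well, by dominated convergence. Thus $D_{x_n}F^{\rm loc}(\phi_n(P))$ converges, for almost every $P$, to a limit depending only on $P,d,\theta,h,j$. It is bounded by $C_j(1+\#P)$, which gives uniform integrability of all powers.

It follows that the versions of $q_{n,\lceil tn\rceil}(x_n)$ and $e_n(x_n)$ defined with $F^{\rm loc}$ converge to numbers $q^{(j)}_\theta(t,h)$ and $e^{(j)}_\theta(h)$ that do not depend on $K,L,v$.

By (13), these numbers form Cauchy sequences in $j$, and the untruncated quantities converge to their limits. The inequality $q_\theta\ge e_\theta^2$ follows from (12). ∎

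## 6. Proof of Theorem 2

**Existence of the limits.** Reveal $X_1,\dots,X_n$ in order. With $Y=\mathcal X_{k-1}$, the $k$th martingale difference of $F(\mathcal X_n)$ is $f_k(Y,X_k)-\int_Kf_k(Y,x)\,dx$. By (12),
$$\operatorname{Var}F(\mathcal X_n)=\sum_{k=1}^n\int_Kq_{n,k}(x)\,dx-\sum_{k=1}^n\mathbb E\Big(\int_Kf_k(Y,x)\,dx\Big)^2.\tag{14}$$

Under either hypothesis, (7) or Lemma 10(a) gives
$$\|D_xF(\mathcal X_{n-1})\|_4\le\Theta(s(x)/\varepsilon^2),\qquad\Theta(\eta)=Ce^{-c\eta}\log(2+1/\eta).$$
Both $\Theta$ and $\Theta^2$ are integrable on $(0,\infty)$. By Minkowski's inequality, the second sum in (14) is $O(n\varepsilon^4)=o(n^\alpha)$. The part of $K$ outside the collar contributes an exponentially small amount to the first sum. Hence
$$\frac{\operatorname{Var}F(\mathcal X_n)}{n^\alpha}=\int_0^1\!\!\int_S\!\int_0^{s_0/\varepsilon^2}q_{n,\lceil tn\rceil}\big(z(v)-\varepsilon^2\eta v\big)\det\big(Q_K(v)-\varepsilon^2\eta I\big)\,d\eta\,dv\,dt+o(1).$$

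The integrand is bounded by $C\Theta(\eta)^2$. Where $\omega(v)>0$, it tends to $q_\theta(t,\eta/\omega(v))\det Q_K(v)$ by Proposition 11. Where $\omega(v)=0$, Lemmas 4(b) and 10(b) show that, for almost every $(v,\eta)$, the add-one cost is nonzero with probability tending to zero. The fourth moment bound then makes the integrand tend to zero.

Dominated convergence and the substitution $\eta=\omega(v)h$ give
$$n^{-\alpha}\operatorname{Var}F(\mathcal X_n)\to\Omega V_\theta,\qquad V_\theta=\int_0^1\!\!\int_0^\infty q_\theta(t,h)\,dh\,dt\ge\int_0^\infty e_\theta(h)^2dh.\tag{15}$$
The same argument applied to $e_n$ gives
$$n^{1-\alpha}\,\mathbb E\big[F(\mathcal X_n)-F(\mathcal X_{n-1})\big]\to\Omega m_\theta,\qquad m_\theta=\int_0^\infty e_\theta(h)\,dh.\tag{16}$$
By polarization in (15), the covariance matrix in Theorem 2 converges to $\Omega\Sigma$, where $\Sigma$ depends only on $d$.

**Means and positivity.** Put $a_d=m_{(1,0)}/\alpha$. Summing (16) for $\theta=(1,0)$ gives $n^{-\alpha}\mathbb EN_n\to a_d\Omega$. Exchangeability gives Efron's identity [5], $\mathbb EN_n=n\mathbb EW_{n-1}$. Hence $n^{1-\alpha}\mathbb EW_n\to a_d\Omega$. Summing the increments of $\mathbb EW_n$ from $n$ to infinity, using (16) for $\theta=(0,1)$, now shows that
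$$m_{(0,1)}=-(1-\alpha)a_d .$$

To see that $a_d>0$, take $L=\infty$. A point $x$ with $s(x)\le\varepsilon^2$ lies outside the hull whenever the cap $\{\gamma(\cdot,v(x))\le\varepsilon^2\}$ contains no sample point. By (1) and (5), this cap has volume at most $C/n$. Thus $\mathbb EW_n\ge c\varepsilon^2=cn^{\alpha-1}$, and $a_d>0$.

In particular, $m_{(1,0)}$ and $m_{(0,1)}$ are nonzero. The inequality in (15) then gives $b_d:=\Sigma_{11}>0$ and $\Sigma_{22}>0$.

**Relations between the entries.** We use an identity in the spirit of Buchta [2]; for ball hulls see also [1]. Let $G$ be $N$ or $W$, and let $\iota=\mathbf 1\{X_n\notin H(\mathcal X_{n-1})\}$. By Lemma 4(b), $(G_n-G_{n-1})(1-\iota)=0$ almost surely. By exchangeability,
$$\mathbb E[G_nN_n]=n\mathbb E[G_n\iota]=n\mathbb E[G_{n-1}W_{n-1}]+n(\mathbb EG_n-\mathbb EG_{n-1}).$$
Subtracting $\mathbb EG_n\,\mathbb EN_n=n\,\mathbb EG_n\,\mathbb EW_{n-1}$ yields
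$$\operatorname{Cov}(G_n,N_n)=n\operatorname{Cov}(G_{n-1},W_{n-1})+n(1-\mathbb EW_{n-1})(\mathbb EG_n-\mathbb EG_{n-1}).$$
Pass to the limit using (16). The choices $G=N$ and $G=W$ give, respectively,
$$\Sigma_{11}=\Sigma_{12}+\alpha a_d,\qquad\Sigma_{12}=\Sigma_{22}-(1-\alpha)a_d .$$
This is the asserted matrix. ∎

## 7. Proof of Theorem 3

We use the following theorem of Lachièze-Rey, Schulte and Yukich [15] (Theorem 3.2 in the arXiv version, with $p=1$).

Suppose that $0<V:=\operatorname{Var}F(\mathcal X_n)<\infty$, and that $\mathbb E|D_xF(\mathcal X_{n-1-|\mathcal A|}\cup\mathcal A)|^5\le C_0$ for all $x$ and all $\mathcal A$ with $|\mathcal A|\le2$. Put
$$\Gamma_n=n\int_K\mathbb P(D_xF(\mathcal X_{n-1})\ne0)^{1/10}dx,$$
$$\Psi(x,y)=\sup_{|\mathcal A|\le1}\mathbb P\big(D_yD_xF(\mathcal X_{n-2-|\mathcal A|}\cup\mathcal A)\ne0\big)^{1/10}.$$
Then the Kolmogorov distance between the standardized $F(\mathcal X_n)$ and the standard normal law is at most a constant, depending only on $C_0$, times
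$$\frac{\big(n^2\iint\Psi\big)^{1/2}+\big(n^3\int(\int\Psi\,dy)^2dx\big)^{1/2}+\Gamma_n^{1/2}}{V}+\frac{\Gamma_n}{V^{3/2}}+\frac{\Gamma_n^{3/2}+\Gamma_n}{V^2}.\tag{17}$$

The moment hypothesis holds by (7). The collar coordinates and (1) give
$$n\int_Ke^{-cs(x)/\varepsilon^2}dx\le Cn^\alpha,\qquad n\int_Ke^{-c\rho(y,v)^2}dy\le C .$$
By (7) and (8), each of $\Gamma_n$, $n^2\iint\Psi$ and $n^3\int(\int\Psi\,dy)^2dx$ is therefore $O(n^\alpha)$.

If $V_\theta>0$, then $V\asymp n^\alpha$, and (17) is $O(n^{-\alpha/2})$. This applies in particular to $N_n$ and $W_n$. If $V_\theta=0$, then $n^{-\alpha/2}(F(\mathcal X_n)-\mathbb EF(\mathcal X_n))\to0$ in $L^2$. The Cramér–Wold theorem gives the joint limit.

Finally, $N_n$ is integer-valued. Its standardized distribution function is thus constant on an interval of length $(\operatorname{Var}N_n)^{-1/2}$ inside $[-1,1]$. Across that interval $\Phi$ increases by at least $cn^{-\alpha/2}$. Hence the rate is optimal. ∎

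## 8. Proof of Theorem 1

By universality, $a_2$ and $b_2$ can be read off from the ordinary convex hull in the unit disc, where $\Omega=2\pi^{2/3}$. Three published results apply to that model.

* Rényi and Sulanke [18] proved $\mathbb EN_n\sim2\pi c_1n^{1/3}$, where $c_1=(2/(3\pi))^{1/3}\Gamma(5/3)$.
* Groeneboom [13] proved that $N_n$, centred and divided by $(2\pi c_2n^{1/3})^{1/2}$, is asymptotically standard normal, for a constant $c_2$ given by integrals.
* Finch and Hueter [6] evaluated that constant (see also [2]). In our notation, $c_2=c_1(\chi-57)/27=0.131602\ldots$

Theorems 2 and 3 and the convergence of types theorem now give
$$a_2=\Big(\frac23\Big)^{1/3}\Gamma\Big(\frac53\Big),\qquad b_2=\frac{\chi-57}{27}\,a_2 .$$

Let $K$ and $r$ be as in Theorem 1, and let $L$ be the disc of radius $r$. Then (C) holds, $\alpha=1/3$ and $a_2\Omega=\mu$. Moreover,
$$b_2+\frac{a_2}3=\frac{\chi-48}{27}\,a_2,\qquad b_2-\frac{a_2}3=\frac{\chi-66}{27}\,a_2 .$$
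Since $f_0(K_n^r)=N_n$ and $A(K_n^r)=A(K)(1-W_n)$, Theorem 1 follows from Theorem 2. ∎

**Remark.** For $r>r_M$, the circumscribed random disc-polygon of [12, Section 5] has the same number of vertices as an inscribed one in the $r$-dual of $K$. That dual satisfies (S). So the variance of this vertex number is asymptotic to $(\chi-57)/27$ times its mean, and it satisfies a Berry–Esseen bound of optimal order $n^{-1/6}$. This sharpens [12, Theorem 7].
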